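\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\def\CC{{\mathbb C}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cH{{\cal H}}
\def\cF{{\cal F}}
\def\cL{{\cal L}}
\def\cO{{\cal O}}
\def\cX{{\cal X}}
\def\homega{\widehat{\omega}}
\def\Hur{\langle\!\langle u\rangle\!\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Cat}{Cat}

\title{On Algebraic Expressions of Sigma Functions\\
for Arbitrary Curves and Characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The sigma function of any compact Riemann surface, with any characteristic,
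is written as a determinant built from $g$ commuting matrices of Laurent
polynomials. The determinant contains no abelian integrals and makes sense on
singular, reducible and non-reduced curves. Its Taylor series is Hurwitz
integral in every flat family of curves and torsion-free sheaves. We also
determine all families over a non-singular Stein base for which the Taylor
coefficients can be made holomorphic on the whole base: they are those in which
the inverse of the Gram matrix of the holomorphic one forms is locally bounded.
\end{abstract}

\section{Introduction}
The Taylor coefficients of Weierstrass' sigma function are polynomials in $g_2$
and $g_3$. In particular they have no poles where the elliptic curve degenerates.
Klein \cite{K1,K2} looked for functions with this property in higher genus. He
treated hyperelliptic curves and plane quartics, where the terms of the series are
covariants of the forms defining the curve and the characteristic.

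For the $(n,s)$-curves of Buchstaber, Enolski and Leykin \cite{BEL},
Nakayashiki \cite[Theorems 1, 2]{N1} expressed $\sigma(\sum\int_{q_i}^{p_i}du)$
by algebraic functions of $p_i,q_i$ and exponentials of double integrals.
He deduced that the expansion begins with a Schur function and that its
coefficients are polynomials in the coefficients of the curve
\cite[Theorem 3]{N1}. A second proof uses Sato's tau function \cite{N2}.
Ayano \cite{A1} extended the construction to telescopic curves, and Hurwitz
integrality of $\sigma^2$ for these two classes was proved by \^Onishi \cite{O} and
Ayano \cite{A2}. Sigma functions of an arbitrary Riemann surface were
defined in \cite{KS,N3}, and an algebraic construction of their bilinear form
was given in \cite{KMP}.

Over a field of characteristic zero the algebraicity of the Taylor coefficients
goes back to Barsotti \cite{Ba}. The difficulty is to exclude denominators.
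The results just quoted on this point concern one characteristic, Riemann's
constant, and rest on expansions at a non-singular point $\infty$ common to all
curves of the family. Already the family of all plane curves of a given degree has
no such point, and it contains non-reduced curves. For spectral curves and points
outside the theta divisor, Dubrovin \cite{D} obtained algebraic formulas for the
logarithmic derivatives of order at least three.

In this paper we remove the restrictions on the curve and on the characteristic,
and we remove the integrals from the expression. Let us first describe the result
for $y^2=x^3+\lambda_{10}x+\lambda_{00}$. In the basis $1,y$ over $\CC[x,x^{-1}]$,
multiplication by $y/x$ has the matrix
$$
\Phi=\frac1x\begin{pmatrix}0&x^3+\lambda_{10}x+\lambda_{00}\\1&0\end{pmatrix}.
$$
Let $P$ be the operator which keeps the negative powers of $x$. Define $\xi$
on the image of $P$ by sending $x^{-1}y$ to $1$ and fixing the other monomials. Then
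$$
\sigma(u)=\det\left(e^{-uP\Phi}\,P\,e^{u\Phi}\,\xi\right)
=u+\frac{\lambda_{10}}{60}u^5+\cdots .
$$
To any given order in $u$ this is a finite determinant with polynomial entries.

For a general curve $X$ we take any non-constant meromorphic function $x$.
A characteristic determines a line bundle $L$ of degree $g-1$. Cocycles representing
a basis of $H^1(X,\cO)$ act on $x_*L$ by matrices $\Phi_1,\dots,\Phi_g$ of Laurent
polynomials. Up to a constant and an explicit exponential factor we have
(Theorem \ref{main})
$$
\sigma(u)=\det\left(e^{-u_gP\Phi_g}\cdots e^{-u_1P\Phi_1}\,
P\,e^{u_1\Phi_1+\cdots+u_g\Phi_g}\,\xi\right)
\qquad(u\in\CC^g).
$$
It follows that, in every flat family of curves and torsion-free sheaves over a
Noetherian subring of $\CC$, the sigma function can be normalized to have a Hurwitz
integral expansion. One bilinear form serves for all the sheaves
(Theorem \ref{expansion}). For the curve $y^n=x^s$ the determinant reduces to the
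Jacobi--Trudi determinant of the Schur function.

It remains to ask exactly which families have this regularity.
Over a non-singular Stein base we give a necessary and sufficient condition,
valid for all principally polarized abelian varieties (Theorem \ref{criterion}).
For curves it says that
$$
\left(\frac{i}{2}\int_X du_j\wedge\overline{du_k}\right)^{-1}
$$
stays bounded as $X$ degenerates. Thus regularity for one characteristic implies
boundedness for all of them. As an application we obtain covariant expansions of
Klein's type for plane curves of every degree.

The method owes much to earlier work. The description of theta functions by Fredholm
determinants is that of Segal and Wilson \cite{SW}. Operator determinants with
matrix symbols were studied by Widom \cite{W} and related to tau functions by
Cafasso \cite{C}. Computing a logarithmic derivative as the trace of a difference
of Cauchy kernels is a standard device for Riemann--Hilbert problems
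(cf.\ \cite{Ber}). Our symbol is not diagonalized at $x=\infty$ and
no local parameter on the curve enters it. This is why arbitrary fibres and
coefficient rings can be allowed.

Section 2 fixes the notation for theta functions and Toeplitz operators.
The determinant is defined in section 3. In section 4 it is identified
with the sigma function, and the expansion and two examples are discussed.
The criterion and its applications are in section 5. Section 6 lists what is left open.

\section{Preliminaries}
\subsection{Theta Function and Szeg\H{o} Kernel}
The facts in this subsection can be found in \cite[Chapters I, II]{F}.
Let $X$ be a compact Riemann surface of genus $g\geq1$ with a canonical homology
basis $\{\alpha_j,\beta_j\}$, normalized holomorphic one forms $dv_j$ and period
matrix $\tau$. For $\delta=(\delta',\delta'')\in\RR^{2g}$ put
$$
\theta[\delta](z)=\sum_{m\in\ZZ^g+\delta'}
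\exp\left(\pi i\,{}^tm\tau m+2\pi i\,{}^tm(z+\delta'')\right).
$$
Let $E(p,q)$ be the prime form and $\omega=d_pd_q\log E(p,q)$. The periods of
$\omega$ in $p$ are $0$ along $\alpha_j$ and $2\pi i\,dv_j(q)$ along $\beta_j$.

Denote by $L_\delta$ the line bundle of half-differentials having the same
multipliers as $p\mapsto\theta[\delta](\int_p^qdv)/E(q,p)$. These multipliers are
constants. Every line bundle of degree $g-1$ is of this form, and
$L_{-\delta}=K_X\otimes L_\delta^{-1}$. For $z\in\CC^g$ let $\cL_z$ be the flat line
bundle with multipliers $1$ along $\alpha_j$ and $e^{2\pi iz_j}$ along $\beta_j$.
By Riemann's theorem $\theta[\delta](z)=0$ if and only if
$H^0(X,L_\delta\otimes\cL_z)\neq0$. If $\theta[\delta](z)\neq0$, the Szeg\H{o} kernel
$$
{\cal S}_z(p,q)=\frac{\theta[\delta](z+\int_p^qdv)}{\theta[\delta](z)E(q,p)}
$$
is a section of $L_\delta\otimes\cL_z$ in $p$ and of $L_{-\delta}\otimes\cL_{-z}$
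in $q$. Its only pole is the diagonal. In a local coordinate $t$,
\begin{equation}\label{szego}
\frac{{\cal S}_z(p,q)}{\sqrt{dt(p)dt(q)}}=\frac{1}{t(p)-t(q)}
-\sum_j\frac{\partial\log\theta[\delta]}{\partial z_j}(z)\frac{dv_j}{dt}(q)
+O(t(p)-t(q)).
\end{equation}

\subsection{Sigma Functions with Characteristics}
Let $du={}^t(du_1,\dots,du_g)$ be a basis of holomorphic one forms, with period
matrices $2\omega_1,2\omega_2$. We always write $z=(2\omega_1)^{-1}u$.
A {\it fundamental form} is a symmetric bilinear form $\homega$ with the same
singularity as $\omega$. Equivalently,
$$
\omega(p,q)=\homega(p,q)+{}^tdu(p)\,\kappa\,du(q)
$$
for a symmetric matrix $\kappa$, which is $\eta_1\omega_1^{-1}$ in the notation
of \cite{N1}. We set
\begin{equation}\label{def-sigma}
\sigma[\delta](u)=\det(2\omega_1)^{-1/2}
\exp\left(\tfrac12\,{}^tu\kappa u\right)\theta[\delta](z).
\end{equation}
The constant factor plays a role only in section 5.

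\subsection{Toeplitz Operators}
Let $\cH$ be the space of $\CC^n$-valued $L^2$ functions on $|x|=1$.
Let $\cH_+$ and $\cH_0$ be the closed spans of the $x^j\CC^n$ with $j\geq0$ and
$j<0$ respectively, and $P$ the orthogonal projection onto $\cH_0$.
For a matrix function $a=\sum a_kx^k$ holomorphic on $\CC^*$ put
$T(a)=Pa|_{\cH_0}$. We write $\Tr$ for the trace of an operator and $\tr$ for that
of a matrix, and we refer to \cite{Si} for Fredholm determinants. Set
$$
\oint=-\frac1{2\pi i}\int_{|x|=1}.
$$
On forms holomorphic on $\CC^*$ this is the residue at $x=\infty$.

The commutator $[P,a]$ is of trace class. Hence so is
$T(a)T(b)-T(ab)=-Pa(1-P)b$. The sum of its diagonal entries is
$-\sum_{k>0}k\tr(a_{-k}b_k)$. Therefore
\begin{equation}\label{cocycle}
\Tr\,[T(a),T(b)]=\oint\tr(a\,db)\qquad\hbox{if }ab=ba.
\end{equation}
By telescoping, the trace norm of $T(a)^k-T(a^k)$ is at most
$k\|a\|^{k-1}\|[P,a]\|_1$. So $e^{tT(a)}-T(e^{ta})$ is an entire function of $t$
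with values in the trace class.

\section{The Determinant of a Sheaf}
\subsection{Definition}
Let $R$ be a Noetherian ring without $\ZZ$-torsion. The ring of Hurwitz series is
$$
R\Hur=\Bigl\{\sum_\alpha a_\alpha\frac{u_1^{\alpha_1}\cdots u_g^{\alpha_g}}
{\alpha_1!\cdots\alpha_g!}\ \Bigm|\ a_\alpha\in R\Bigr\}.
$$
Let $x:\cX\to\PP^1_R$ be a finite morphism. Let $\cF$ be a coherent sheaf on $\cX$ such
that $x_*\cF$ is a vector bundle of rank $n$ with Euler characteristic zero on the
fibres. Put $\cX_+=\{x\neq\infty\}$, $\cX_-=\{x\neq0\}$ and
$$
V=\Gamma(\cX_+\cap\cX_-,\cF),\qquad V_\pm=\Gamma(\cX_\pm,\cF)\subset V.
$$
A basis $\psi_1,\dots,\psi_n$ of $V_+$ over $R[x]$ identifies $V$ with
$R[x,x^{-1}]^n$. Let $V_0=x^{-1}R[x^{-1}]^n$ and let $P:V\to V_0$ be the projection
along $V_+$. A {\it frame} is an $R$-linear isomorphism $\xi:V_0\to V_-$ which
is the identity on $x^{-N}V_0$ for some $N$.

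\begin{lemma}\label{frame}
A basis and a frame exist locally on $\Spec R$.
\end{lemma}
\begin{proof}
Over a local ring a vector bundle on the projective line is trivial on the affine
line \cite{Ho}. This gives the basis. For large $N$ we have
$x^{-N}V_0\subset V_-\subset x^NV_0$. The module $V_-/x^{-N}V_0$ is finitely
generated. It is flat, being the kernel of the surjection $V/x^{-N}V_0\to V/V_-$
of flat modules. So it is locally free. The cohomology of $\cF$ is computed by
$P:V_-/x^{-N}V_0\to V_0/x^{-N}V_0$, hence both modules have rank $nN$.
Lifting a local basis of the first one to $V_-$ we obtain $\xi$.
\end{proof}

Take $\varphi_1,\dots,\varphi_g\in\Gamma(\cX_+\cap\cX_-,\cO)$. Define commuting
matrices $\Phi_i$ over $R[x,x^{-1}]$ by $\varphi_i\psi_b=\sum_a\psi_a(\Phi_i)_{ab}$.
We put
$$
\varphi(u)=\sum u_i\varphi_i,\qquad \Phi(u)=\sum u_i\Phi_i,\qquad T_i=P\Phi_i|_{V_0},
$$
$$
W(u)=Pe^{\Phi(u)}\xi,\qquad U(u)=e^{u_1T_1}\cdots e^{u_gT_g}.
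$$
Suppose that no power of $x$ higher than $x^m$, $m\geq0$, occurs in the $\Phi_i$.
If $j>J=\max(N,km)$, a word of length at most $k$ in the $T_i$ acts on $x^{-j}\psi_a$
as the same word in the $\Phi_i$. Thus $U^{-1}W$ is the identity on $x^{-J}V_0$
modulo terms of order $>k$ in $u$. The following definition therefore makes sense.

\begin{defn}
The series $D(u)=\det\left(U(u)^{-1}W(u)\right)$ is the one which agrees, up to order
$k$, with the minor of $U^{-1}W$ on the $nJ$ vectors $x^{-j}\psi_a$, $1\leq j\leq J$.
\end{defn}

Any larger principal minor gives the same terms. The entries of $e^{-u_iT_i}$ and of
$e^{\Phi(u)}=\prod e^{u_i\Phi_i}$ are Hurwitz series. Consequently
\begin{equation}\label{hurwitz}
D(u)\in R\Hur .
\end{equation}
The construction commutes with change of the ring $R$.

\subsection{Convergence and Zeros}
Let $\exp(u)$ be the line bundle whose sections are pairs $(s_-,s_+)$ of functions on
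$\cX_-$, $\cX_+$ with $s_+=e^{\varphi(u)}s_-$. It is defined analytically if $R=\CC$ and
$u\in\CC^g$. It is also defined on $\cX\otimes R_k$, where $R_k$ is $R\Hur$ modulo
series of order $>k$. The map $(\varphi_i)\mapsto e^{\varphi(u)}$ is a homomorphism of
sheaves of groups, so the isomorphism class of $\exp(u)$ depends only on the classes
of the $\varphi_i$ in $H^1(\cX,\cO)$.

\begin{prop}\label{zeros}
{\rm (i)} The image of $D$ in $R_k$ generates the zeroth Fitting ideal of
$H^1(\cX\otimes R_k,\cF\otimes\exp(u))$.

\noindent
{\rm (ii)} Let $R=\CC$. Then $D$ is an entire function, equal to the Fredholm determinant
of $U^{-1}W$ on $\cH_0$. It vanishes at $u$ if and only if
$H^0(\cX,\cF\otimes\exp(u))\neq0$.
\end{prop}
\begin{proof}
(i) The \v{C}ech complex shows that this module is the cokernel of $W$ on
$V_0\otimes R_k$. It is isomorphic to the cokernel of $U^{-1}W$, hence to the cokernel of
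the square matrix which defines $D$.

(ii) The frame differs from the inclusion by an operator of finite rank. By section 2.3,
$U^{-1}W-1$ is therefore an entire function with values in the trace class. Its Fredholm
determinant is entire, and the $k$-jet of the determinant depends only on the $k$-jet of
the operator. So its Taylor series is $D$.

The determinant vanishes exactly when $W(u)$ has a kernel. Let $\cH_-$ be the closure
of $V_-$. The kernel is identified by $\xi$ with
$\{s\in\cH_-\mid e^{\Phi(u)}s\in\cH_+\}$. Elements of $\cH_+$ and $\cH_-$ are the
$L^2$ boundary values of holomorphic sections of $x_*\cF$ on $|x|<1$ and on
$1<|x|\leq\infty$. Such an $s$ thus continues holomorphically across the circle, and
$(s,e^{\Phi(u)}s)$ is a global section of $\cF\otimes\exp(u)$. The converse is clear.
\end{proof}

\section{Sigma Function}
\subsection{Algebraic Expression of Sigma Function}
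Let $X$, $du$, $\homega$ and $\delta$ be as in section 2, and let $x$ be any
meromorphic function on $X$ of degree $n\geq1$. We write $\Res$ for the sum of the
residues at the poles of $x$, and $x_*$ for the trace of a one form. By Serre duality
there are rational functions $\varphi_i$, regular on $X_+\cap X_-$, such that
$$
\Res\,(\varphi_i\,du_j)=\delta_{ij}.
$$
Let $D(u)$ be the determinant attached to $\cF=L_\delta$, to these functions, and to any
basis $\psi_a$ and frame $\xi$.

Let $\psi_a^*$ be the dual basis of $\Gamma(X_+,L_{-\delta})$, defined by
$x_*(\psi_a\psi_b^*)=\delta_{ab}\,dx$. Write $\psi_a=h_a\sqrt{dx}$ and
$\psi_a^*=h_a^*\sqrt{dx}$. On an unramified fibre $\{p^{(1)},\dots,p^{(n)}\}$ of $x$ the
matrices $(h_a(p^{(j)}))$ and ${}^t(h_a^*(p^{(j)}))$ are inverse to each other, so
\begin{equation}\label{complete}
\sum_ah_a(p^{(i)})h_a^*(p^{(j)})=\delta_{ij}.
\end{equation}
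The multipliers of $h_a$ and $h_a^*$ are constant and reciprocal. Hence
$$
\gamma=\sum_ah_a^*\,dh_a
$$
is a rational one form on $X$. Finally define a symmetric matrix $c$ by
$$
c_{ik}=c_{ki}=\Res_p\Res_q\,\varphi_i(p)\varphi_k(q)\,\homega(p,q)\qquad(i\leq k),
$$
the residue in $q$ being taken first.

\begin{theorem}\label{main}
For every $X$, $x$ and $\delta$ there is a constant $C\neq0$ such that
\begin{equation}\label{formula}
\sigma[\delta](u)=C\exp\left(-\Res\,(\varphi(u)\gamma)-\tfrac12\,{}^tucu\right)D(u)
\end{equation}
for all $u\in\CC^g$. Exactly one fundamental form has $c=0$, and it is independent of
$\delta$. If $\delta\in\frac12\ZZ^{2g}$, define $B\in GL_n(\CC[x])$ by
$B_{ab}\,dx=x_*(\psi_a\psi_b)$. Then
\begin{equation}\label{linear}
\Res\,(\varphi(u)\gamma)=\tfrac12\Res_{x=\infty}\tr\left(\Phi(u)B^{-1}dB\right).
\end{equation}
\end{theorem}

We first identify the bundle $\exp(u)$. Put
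$$
\chi_{k,\pm}(p)=-\frac1{2\pi i}\int_{|x(q)|=\rho}\varphi_k(q)\,\omega(p,q),
$$
where $\rho>|x(p)|$ for the sign $+$ and $\rho<|x(p)|$ for the sign $-$.
These are holomorphic one forms on $X_\pm$. Set $\chi_\pm=\sum u_k\chi_{k,\pm}$ and
$b_{ik}=\oint\varphi_i\chi_{k,+}$. By the definition of $\kappa$,
\begin{equation}\label{bck}
b_{ik}=c_{ik}+\kappa_{ik}\qquad(i\leq k).
\end{equation}

\begin{lemma}\label{factor}
{\rm (i)} The functions $a_\pm=\exp\int\chi_\pm$ are nowhere vanishing sections of $\cL_z$ on
$X_\pm$. For suitable constants of integration $a_-=e^{\varphi(u)}a_+$.
In particular $\exp(u)\simeq\cL_z$.

\noindent
{\rm (ii)} $\Tr\,[T_i,T_k]=b_{ki}-b_{ik}$.
\end{lemma}
\begin{proof}
Given a loop in $X_\pm$, choose $\rho$ so that the contour does not meet it and exchange
the two integrations. We have $\oint\varphi(u)dv=z$. So if the class of the loop in $X$ is
$\sum(m_j'\alpha_j+m_j\beta_j)$, the period of $\chi_\pm$ is $2\pi i\,{}^tmz$. The residue
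at $q=p$ gives $\chi_{k,-}-\chi_{k,+}=d\varphi_k$. This proves (i).

By the symmetry of $\omega$ we have $b_{ki}=\oint\varphi_i\chi_{k,-}$. Thus
$b_{ki}-b_{ik}=\oint\varphi_i\,d\varphi_k$. Outside the branch points the $\Phi_i$ are
simultaneously diagonalizable, their eigenvalues being the values of $\varphi_i$ on
the fibre. It follows that $\tr(\Phi_i\,d\Phi_k)=x_*(\varphi_i\,d\varphi_k)$, and (ii) is
a consequence of (\ref{cocycle}).
\end{proof}

Assume now that $\theta[\delta](z)\neq0$. By Lemma \ref{factor} and
Proposition \ref{zeros}, $W(u)$ is invertible. The operator
$$
P_u=e^{\Phi(u)}\xi W(u)^{-1}P
$$
is the projection of $\cH$ onto $e^{\Phi(u)}\cH_-$ along $\cH_+$. The difference
$P_u-P=(1-P)P_u$ is of trace class. Write $\partial_i=\partial/\partial u_i$.

\begin{lemma}\label{trace}
We have
$$
\Tr\left(\Phi_i(P_u-P)\right)
=\Res\,(\varphi_i\gamma)+\sum_kb_{ik}u_k+\partial_i\log\theta[\delta](z).
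$$
\end{lemma}
\begin{proof}
Consider the two meromorphic sections of $L_\delta\boxtimes L_{-\delta}$ on $X_+\times X_+$
given by
$$
G(p,q)=\frac{\sum_a\psi_a(p)\psi_a^*(q)}{x(p)-x(q)},\qquad
G_u(p,q)=\frac{a_+(q)}{a_+(p)}\,{\cal S}_z(p,q).
$$
For $v\in\cH$ and $|x(p)|<1$ we claim that
$$
((1-P)v)(p)=\oint G(p,q)v(q),\qquad ((1-P_u)v)(p)=\oint G_u(p,q)v(q).
$$
The first equation is Cauchy's formula for the coordinates of $v$. By continuity it is
enough to check the second on $V_+$ and on $e^{\varphi(u)}V_-$. For $v\in V_+$ the pole
at $q=p$ gives $v(p)$. For $v=e^{\varphi(u)}s$ with $s\in V_-$ we have $a_+v=a_-s$.
The integrand is then holomorphic on $1\leq|x(q)|\leq\infty$ and the integral is zero.
Thus $P_u-P$ has the kernel $G-G_u$.

By (\ref{complete}) the only polar divisor of $G$ is the diagonal, and the pole there is the same
as that of $G_u$. So $G-G_u$ is holomorphic on $X_+\times X_+$. It can be written as
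$\sum\psi_a(p)\Gamma_{ab}(x(p),x(q))\psi_b^*(q)$ with an entire matrix function $\Gamma$.
Hence
$$
\Tr\left(\Phi_i(P_u-P)\right)=\oint\tr\left(\Phi_i(x)\Gamma(x,x)\right)dx
=\oint\varphi_i(p)\,(G-G_u)(p,p).
$$
Expand both kernels with $x$ as a local coordinate. By (\ref{szego}),
$$
(G-G_u)(p,p)=\gamma+\chi_++\sum_j\frac{\partial\log\theta[\delta]}{\partial z_j}(z)\,dv_j .
$$
In particular $\gamma$ is holomorphic on $X_+$. Since
$\oint\varphi_i\,dv_j=\partial z_j/\partial u_i$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The formula for the derivative of a Fredholm determinant gives
$$
\partial_i\log D=\Tr\left(\partial_iW\cdot W^{-1}-T_i\right)
-\Tr\left(\partial_iU\cdot U^{-1}-T_i\right).
$$
The first operator is $P\Phi_i(P_u-P)|_{\cH_0}$. Since $P_u-P$ kills $\cH_+$, its trace
is the one computed in Lemma \ref{trace}.

The operator $\partial_iU\cdot U^{-1}$ is the conjugate of $T_i$ by
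$e^{u_1T_1}\cdots e^{u_{i-1}T_{i-1}}$. If $[T,Y]$ is of trace class, differentiation in $t$
shows that $\Tr(e^{tT}Ye^{-tT}-Y)=t\Tr\,[T,Y]$. This number is unchanged when a trace class
operator is added to $Y$. By Lemma \ref{factor} (ii) the second trace is therefore
$$
\sum_{k<i}u_k\Tr\,[T_k,T_i]=\sum_{k<i}(b_{ik}-b_{ki})u_k .
$$
Using (\ref{bck}) we obtain
$$
\partial_i\log D=\Res\,(\varphi_i\gamma)+\sum_k(c_{ik}+\kappa_{ik})u_k
+\partial_i\log\theta[\delta](z)
$$
on the connected dense open set $\theta[\delta](z)\neq0$. This proves (\ref{formula}).
The assertion on $c=0$ also follows from (\ref{bck}).

Let $\delta\in\frac12\ZZ^{2g}$. Then $L_{-\delta}=L_\delta$ and $h^*=B^{-1}h$.
Differentiating ${}^thB^{-1}h=1$ we get $2\gamma={}^th^*\,dB\,h^*$. Moreover
$x_*(\varphi(u)\psi_a^*\psi_b^*)=(\Phi(u)B^{-1})_{ab}\,dx$. These two equations give
(\ref{linear}).
\end{proof}

\subsection{The Series Expansion of Sigma Function}
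Let $R$ be a Noetherian subring of $\CC$. A family with parameters is included by giving
the parameters generic complex values. Let $\cX$ be flat and projective over $R$, with
fibres of pure dimension one and without embedded points. The fibres may be reducible
and non-reduced. We assume that $X=\cX\otimes\CC$ is non-singular and connected, of
genus $g\geq1$. Fix $g$ classes in $H^1(\cX,\cO)$ which give a basis of $H^1(X,\cO)$,
and let $du$ be the dual basis.

A {\it model} of $L_\delta$ is a coherent sheaf $\cF$ on $\cX$, flat over $R$, such that
$\cF\otimes\CC\simeq L_\delta$ and the fibres of $\cF$ have no non-zero sections with finite
support. The dimension of $H^0$ is allowed to jump from fibre to fibre.

\begin{theorem}\label{expansion}
There is a fundamental form $\homega$ on $X$ such that the following holds for every
$\delta$ and every model $\cF$ of $L_\delta$.

\noindent
{\rm (i)} There are a constant $C\neq0$, a linear form $\ell$ and an invertible fractional
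ideal $I$ of $R$ such that
$$
Ce^{\ell(u)}\sigma[\delta](u)\in I\Hur .
$$
One can take $I=R$ if ${\rm Pic}\,R=0$.

\noindent
{\rm (ii)} Under any homomorphism $s:R\to\CC$ this series, divided by a local generator of
$I$, specializes to an entire function. Its zeros are the $u$ such that
$H^0(\cX_s,\cF_s\otimes\exp(u))\neq0$.

\noindent
{\rm (iii)} If $\delta\in\frac12\ZZ^{2g}$ and $\cF\simeq{\cal H}om(\cF,\omega_{\cX/R})$, then
$2\ell$ has coefficients in $R$. In particular
$$
C\sigma[\delta]\in I[\tfrac12]\Hur,\qquad (C\sigma[\delta])^2\in I^2\Hur .
$$
\end{theorem}
\begin{proof}
Take a point of $\Spec R$. Some power of an ample line bundle on $\cX$ has two sections
without common zeros on the fibre over this point, hence over a neighbourhood of it.
Their ratio is a finite morphism $x$ to $\PP^1$. The sheaves $x_*\cO$ and $x_*\cF$ are
flat over the base and torsion-free on the fibres, so they are vector bundles.

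Cover $\Spec R$ by finitely many affine open sets $\Spec R_\mu$ carrying such a morphism,
and represent the given classes by cocycles $\varphi_i$ on each of them. Let $\homega_\mu$ be the
corresponding fundamental form with $c=0$, and $\kappa_\mu$ its matrix. These data do
not depend on $\cF$.

Given $\cF$, refine the covering so that Lemma \ref{frame} applies. By (\ref{hurwitz}) and
Theorem \ref{main} we get series
$$
D_\mu=C_\mu\exp\left(\ell_\mu(u)+\tfrac12\,{}^tu\kappa_\mu u\right)\theta[\delta](z)
\in R_\mu\Hur .
$$
Let $R_{\mu\nu}$ be the ring of an intersection. We claim that $C_\mu/C_\nu$ is a unit of
$R_{\mu\nu}$, and that $\ell_\mu-\ell_\nu$ and $\kappa_\mu-\kappa_\nu$ have coefficients
in $R_{\mu\nu}$.

Let $h$ be the order of $\theta[\delta]$ at the origin. The module in
Proposition \ref{zeros} (i) does not depend on $x$, on the cocycles or on the frame.
Taking $k=h+2$ we find $\varepsilon\in R_{\mu\nu}\Hur$ such that $D_\mu-\varepsilon D_\nu$
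has order $>h+2$. Since $D_\nu$ has order $h$, the series $\varepsilon$ agrees up to
order two with
$$
\frac{D_\mu}{D_\nu}=\frac{C_\mu}{C_\nu}
\exp\left((\ell_\mu-\ell_\nu)(u)+\tfrac12\,{}^tu(\kappa_\mu-\kappa_\nu)u\right).
$$
Thus $C_\mu/C_\nu\in R_{\mu\nu}$, and it is a unit by symmetry. The first and second
derivatives at $u=0$ give the rest of the claim.

The first cohomology of the structure sheaf of $\Spec R$ vanishes. So there is a symmetric
complex matrix $\kappa$ such that $\kappa-\kappa_\mu$ has entries in $R_\mu$ for all $\mu$.
It can be chosen on the original covering, hence independently of $\cF$. It defines
$\homega$. In the same way there is $\ell$ such that $\ell-\ell_\mu$ has coefficients in
$R_\mu$. The series $e^{au_i}$, $e^{au_iu_j}$ and $e^{au_i^2/2}$ belong to $R_\mu\Hur$ for
$a\in R_\mu$. Therefore
$$
C_\mu\exp\left(\ell(u)+\tfrac12\,{}^tu\kappa u\right)\theta[\delta](z)\in R_\mu\Hur .
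$$
The modules $(C_1/C_\mu)R_\mu$ glue to an invertible fractional ideal $I$. This proves (i).

Locally our series is $D_\mu$ times the exponential of a polynomial, so (ii) follows from
Proposition \ref{zeros} (ii). Under the assumption of (iii), duality for the finite flat
morphism $x$ shows that a constant multiple of $B$ lies in $GL_n(R_\mu[x])$.
By (\ref{linear}), $2\ell_\mu$ has coefficients in $R_\mu$. So those of $2\ell$ are
in $\bigcap R_\mu=R$.
\end{proof}

\subsection{Example: $(n,s)$ Curves}
Let $f=y^n-x^s-\sum_{ni+sj<ns}\lambda_{ij}x^iy^j$ and $L_\delta=\cO((g-1)\infty)$.
As in \cite{N1}, the gaps at $\infty$ are $w_i=-na_i+sb_i$, with $w_1<\cdots<w_g$, and
$du_i=-x^{a_i-1}y^{n-1-b_i}dx/f_y$. Let $[\ ]_+$ denote the polynomial part in $y$.
Euler's formula
\begin{equation}\label{euler}
x_*\left(y^j\,[f/y^{k+1}]_+\,dx/f_y\right)=\delta_{jk}\,dx\qquad(0\leq j,k<n)
\end{equation}
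shows that we can take $\varphi_i=x^{-a_i}[f/y^{n-b_i}]_+$.

Take $\psi_a=y^{a-1}\sqrt{du_g}$. For $k\in\ZZ$ put $e_k=x^iy^j\sqrt{du_g}$, where
$k=ni+sj$ and $0\leq j<n$. Then $V_-$ is spanned by the $e_k$ with $k<g$, and $V_0$ by
the $e_k$ with $k$ negative or a gap. Define $\xi e_{w_i}=e_{i-1}$, and $\xi e_k=e_k$ for $k<0$.
Then $D\in\ZZ[\lambda]\Hur$. With $\deg u_i=-w_i$ and $\deg\lambda_{ij}=ns-ni-sj$, the
coefficient of $e_l$ in $\varphi(u)e_k$ has degree $k-l$. So $D$ is homogeneous.

Let all $\lambda_{ij}$ be zero. Then $\varphi_ie_k=e_{k+w_i}$, and
$e^{\varphi(u)}e_k=\sum_jp_je_{k+j}$, where $\exp(\sum u_it^{w_i})=\sum p_jt^j$.
The span of the $e_k\in V_0$ with $k\geq-N$ is invariant under $U$ and $W$, and $U$ is
unipotent on it. The matrix of $W$ is block triangular, with a unipotent block for $k<0$.
Hence
$$
D(u)|_{\lambda=0}=\det\left(p_{w_i-j+1}\right)_{1\leq i,j\leq g}.
$$
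This is the Schur function of the partition $(w_g-g+1,\dots,w_2-1,w_1)$.
Therefore the sigma function of \cite{N1} is exactly
$$
\sigma(u)=\exp\left(-\tfrac12\Res_{x=\infty}\tr(\Phi(u)B^{-1}dB)
-\tfrac12\,{}^tucu\right)D(u).
$$
For the form $\homega$ used there, the $c_{ik}$ are homogeneous elements of
${\mathbb Q}[\lambda]$ of degree $w_i+w_k$, by the expansions of $y$ and $\homega$ at $\infty$
\cite[section 5.5]{N1}. So we recover \cite[Theorem 3]{N1}. For the elliptic curve
of the introduction the exponent is zero for reasons of degree.

\subsection{Example: Plane Curves}\label{plane}
Take integers $k_1,\dots,k_d$ with sum zero, $d\geq3$, and a polynomial matrix $Y(x)$ with
$\deg Y_{ab}\leq1+k_a-k_b$. Put $f=\det(y-Y(x))$. Letting $y$ act by $Y$ on
$\bigoplus\cO(k_a-1)$ we get a sheaf on the projective plane curve $f=0$ of degree $d$.
By the splitting theorem on $\PP^1$, every line bundle of degree $g-1$ on a non-singular
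plane curve of degree $d$ arises in this way in suitable coordinates.

By (\ref{euler}) the functions $\varphi_{ij}=-x^{-i-1}[f/y^{j+1}]_+$ are dual to the forms
$x^iy^jdx/f_y$, $i+j\leq d-3$. We regard $u$ as the linear form $x^iy^j\mapsto u_{ij}$.
Let $\xi$ map the $x^j\psi_a$ with $k_a\leq j<0$ bijectively onto those with
$0\leq j<k_a$, and let it fix the other basis vectors. Then $D$ is a Hurwitz series whose
coefficients are integer polynomials in the coefficients of $Y$, whatever the
multiplicity of the theta divisor at the given bundle. The matrix $W(0)$ is diagonal with
entries $0$ and $1$. So the first term of $D$ is the determinant of the map
$H^0(L_\delta)\to H^1(L_\delta)$ given by $\varphi(u)$. We note two cases.

(A) Let $d=2k+3$, let $L_\delta=\cO(k)$, and let $Y$ be the companion matrix of $f$.
The monomials $m_a$ of degree at most $k$ form a basis of $H^0(L_\delta)$. Serre duality
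is a perfect pairing over the ring of integer polynomials in the coefficients of $f$.
Hence the first term is, up to sign, the catalecticant
$$
\Cat(u)=\det\left(u(m_am_b)\right).
$$

(B) Let all $k_a$ be zero and let $Y$ be symmetric. Then $L_\delta$ is a theta characteristic
without sections \cite{Be}, and $D(0)=1$.

\section{A Criterion for Regularity}
\subsection{Families of Period Lattices}
Let $S$ be a connected Stein manifold, $Z\subset S$ an analytic hypersurface and
$S^\circ=S\setminus Z$. Suppose that a principally polarized lattice
$\Lambda_s\subset\CC^g$ is given for each $s\in S^\circ$, and that locally it has a
symplectic basis $(2\omega_1,2\omega_2)$ holomorphic in $s$. Nothing is assumed over $Z$.
Put $\tau=\omega_1^{-1}\omega_2$. The polarization is the Hermitian form
$$
H_s(u,u)={}^tz(\im\tau)^{-1}\bar z .
$$
For the period lattice of $du$ on a curve, $H_s(u,u)^{1/2}$ is the norm of $u$ as a
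linear form on the space of holomorphic one forms $w$ with $\|w\|^2=\frac i2\int w\wedge\bar w$.
Thus, up to transposition, $H_s$ is the inverse Gram matrix of the introduction.

A theta function $\vartheta$ of the polarization satisfies
$\vartheta(u+\nu)={\rm const}\cdot e^{{}^t\eta(\nu)u}\vartheta(u)$ for $\nu\in\Lambda_s$. We call the
homomorphisms $\eta:\Lambda_s\to\CC^g$ obtained in this way {\it systems of second periods}.
For a curve, choosing $\eta$ is the same as choosing $\homega$. Once a symplectic basis is
fixed, the systems $\eta$ correspond by (\ref{def-sigma}) to the symmetric matrices
$\kappa$. The difference $\kappa-\kappa'$ does not depend on the basis, and we denote it by
$\eta-\eta'$.

There is a canonical system $\eta_H$, in general not holomorphic in $s$. It is defined by
${}^t\eta_H(\nu)u=\pi H(u,\nu)$, and its matrix is given by
${}^tu\kappa_Hu=\pi\,{}^tz(\im\tau)^{-1}z$. The quasi-periodicity of $\theta$ says that
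\begin{equation}\label{periodic}
|\sigma[\delta](u)|\exp\left(-\tfrac\pi2H(u,u)-\tfrac12\re\,{}^tu(\eta-\eta_H)u\right)
\quad\hbox{is $\Lambda_s$-periodic.}
\end{equation}
We also use the transformation formula of theta functions \cite{I} in the following form.
If $\eta$ is fixed, a change of symplectic basis permutes the $\sigma[\delta]$ up to
constants of absolute value one. Those with $\delta\in\frac12\ZZ^{2g}$ are permuted among
themselves up to eighth roots of unity.

A function on $S^\circ$ is called {\it locally bounded on $S$} if it is bounded near
each point of $S$. A {\it regular theta series} is a holomorphic function
$F\not\equiv0$ on $\CC^g\times S^\circ$ with two properties. Its Taylor coefficients at
$u=0$ extend holomorphically to $S$, and locally on $S^\circ$
$$
F(u;s)=C(s)e^{Q(u;s)}\prod_{j=1}^r\theta(z+e_j(s)),\qquad r\geq1,
$$
with $C$, $e_j$, $Q$ holomorphic and $Q$ a polynomial of degree at most two in $u$.

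\begin{theorem}\label{criterion}
The following conditions are equivalent.

\noindent
{\rm (a)} $H_s$ is locally bounded on $S$.

\noindent
{\rm (b)} For some system $\eta$ holomorphic on $S^\circ$, the function
$\sup_{\delta\in\RR^{2g}}|\sigma[\delta](u;s)|$ is locally bounded on $\CC^g\times S$.

\noindent
{\rm (c)} There is a regular theta series.

\noindent
When they hold, a holomorphic $\eta$ has the property in {\rm (b)} if and only if
$\eta-\eta_H$ is locally bounded on $S$. This is the case as soon as one function
$C(s)\sigma[\delta]$ formed with $\eta$ is a regular theta series.
\end{theorem}

The main step of the proof is local.

\begin{lemma}\label{local}
Assume {\rm (a)}, and let $S$ be a polydisc and $Z=\{t_1\cdots t_k=0\}$. After a covering
$t_j=w_j^e$ $(j\leq k)$ there is a holomorphic system $\eta^0$ which has the property in
{\rm (b)} and for which $\eta^0-\eta_H$ is locally bounded.
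\end{lemma}
\begin{proof}
We use the monodromy theorem in weight one \cite[section 6]{Sc}. For a suitable $e$ the
monodromies around $w_j=0$ are unipotent. Their logarithms $N_j$ satisfy
$(\sum N_j)^2=0$, and the forms $\im H(\nu,N_j\nu)$ are semidefinite, all of the same
sign. Hence $\bigcap\ker N_j=\ker\sum N_j$ contains a primitive Lagrangian sublattice.
Take a basis of it for $2\omega_1$. Then $\omega_1$ is single-valued, and the monodromy
changes $\tau$ by integral symmetric matrices.

For $m\in\ZZ^g$ the function $\exp(2\pi i\,{}^tm\tau m)$ is single-valued and bounded,
and it has no zeros outside $w_1\cdots w_k=0$. So it is a monomial in the $w_j$ times a unit.
This gives the upper bound in
$$
\varepsilon\leq\im\tau\leq M\Bigl(1+\sum_{j\leq k}\bigl|\log|w_j|\bigr|\Bigr)
$$
on any smaller polydisc. The lower bound, with $\varepsilon>0$, holds on the distinguished
boundary. It extends to the interior by the maximum principle for the same functions.

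Since $\|z\|^2\leq\|\im\tau\|\,H(u,u)$, the matrix $(2\omega_1)^{-1}$ grows at most
logarithmically. It is therefore holomorphic on the polydisc. Let $\eta^0$ be the system with
$\kappa=0$. For bounded $u$ the vector $z$ is bounded. By the lower bound for $\im\tau$,
the theta series is then bounded uniformly in $\delta$. The factor $\det(2\omega_1)^{-1/2}$ is
bounded too. Finally $|{}^tu(\eta^0-\eta_H)u|\leq\pi H(u,u)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
(a) $\Rightarrow$ (b). By resolution of singularities \cite{Wl} there is a proper
modification $\varpi:\tilde S\to S$, an isomorphism over $S^\circ$, such that $\tilde S$ is
non-singular and $\varpi^{-1}(Z)$ has normal crossings. We have $\varpi_*\cO=\cO$ and
$R^1\varpi_*\cO=0$. Since $S$ is Stein, $H^1(\tilde S,\cO)=0$.

Cover $\tilde S$ by polydiscs as in Lemma \ref{local}. On each of them take the mean of
$\eta^0$ over the covering group. This is possible because the systems of second periods
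form an affine space. We obtain single-valued holomorphic systems $\eta_\mu$ with
$\eta_\mu-\eta_H$ locally bounded. By Riemann's extension theorem the matrices
$\eta_\mu-\eta_\nu$ form a holomorphic cocycle on $\tilde S$. It is a coboundary. Hence there is
a holomorphic $\eta$ on $S^\circ$ such that $\eta-\eta_H$ is locally bounded on $\tilde S$,
and so on $S$, because $\varpi$ is proper.

For any such $\eta$ the difference $\eta-\eta^0$ is locally bounded on each of the
coverings. So $\eta$ has the property in (b), by Lemma \ref{local} and the properness of $\varpi$.

(b) $\Rightarrow$ (c). The product of $\sigma[\delta]^8$ over
$\delta\in\{0,\frac12\}^{2g}$ is single-valued and locally bounded. It is therefore a
regular theta series.

(c) $\Rightarrow$ (a). Around a point of $S$ choose coordinates $(s_1,s')$ and small
radii such that $K=\{|s_1|=\rho,\ \|s'\|\leq\rho'\}$ does not meet $Z$. From the local form
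of $F$ there is $M$ such that
\begin{equation}\label{growth}
|F(u;s)|\leq Me^{M\|u\|^2}
\end{equation}
for $s\in K$. For fixed $u$ the partial sums of the Taylor series of $F$ are holomorphic
on $S$ and converge uniformly on $K$. By the maximum principle (\ref{growth}) holds for
all $s\in S^\circ$ with $|s_1|\leq\rho$ and $\|s'\|\leq\rho'$.

Fix such an $s$ and suppose that $F(u_0;s)\neq0$. By (\ref{periodic}) there is a complex
quadratic form $Q_2$ such that
$$
\log|F(u_0+\nu;s)|=\tfrac{r\pi}2H_s(\nu,\nu)+\re Q_2(\nu)+O(1+\|\nu\|),
\qquad\nu\in\Lambda_s .
$$
Replacing $\nu$ by its multiples we get $\frac{r\pi}2H_s+\re Q_2\leq M\|\cdot\|^2$ on
$\Lambda_s$, hence on ${\mathbb Q}\Lambda_s$ and on $\CC^g$. Replacing $u$ by $e^{it}u$
we conclude that
$$
\tfrac{r\pi}2H_s(u,u)+|Q_2(u)|\leq M\|u\|^2 .
$$
The $s$ with $F(\cdot\,;s)\not\equiv0$ are dense, so (a) follows.

If $F$ is $C(s)$ times a product of $r$ sigma functions formed with $\eta$, then
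$Q_2(u)=\frac r2\,{}^tu(\eta-\eta_H)u$. So $\eta-\eta_H$ is locally bounded. This proves
the remaining assertions.
\end{proof}

\subsection{Polynomial Coefficients and Covariants}
Let $S=\CC^N$ and let $Z$ be algebraic. Suppose that a half-integer characteristic $\delta$ is
invariant under the monodromy, so that $\sigma[\delta]^8$ is single-valued for every
holomorphic $\eta$. By a {\it multiple} of $\sigma[\delta]$ we mean a holomorphic function
$\not\equiv0$ on $\CC^g\times S^\circ$ which is locally of the form $C(s)\sigma[\delta]$.

\begin{cor}\label{poly}
{\rm (i)} Let a connected reductive group $G$ act linearly on $\CC^N$ and $\CC^g$, preserving
$Z$ and the family $(\Lambda_s,H_s)$. Suppose that some one-parameter subgroup has only
positive weights on $\CC^N$, and that {\rm (a)} holds. Then, for a $G$-invariant $\eta$ with
the property in {\rm (b)}, some multiple $\sigma_0$ of $\sigma[\delta]$ is entire in $(u,s)$ and has
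polynomial Taylor coefficients without a common factor. It is invariant under $G$ up to a character.

\noindent
{\rm (ii)} No group being given, let $k\geq0$ be an integer. The estimate
$$
\|H_s\|\leq M(1+\|s\|)^{2k}\qquad(s\in S^\circ)
$$
holds for some $M$ if and only if, for some holomorphic $\eta$, there is a multiple of
$\sigma[\delta]$ whose terms of order $j$ in $u$ are polynomials in $s$ of degree at most
$kj+O(1)$.
\end{cor}
\begin{proof}
(i) The system $\eta_H$ is $G$-invariant. So the mean, over a maximal compact subgroup,
of a system with the property in (b) has this property again. Being holomorphic, it is
$G$-invariant. Then $\sigma[\delta]^8$ is invariant up to a character.

Diagonalize the one-parameter subgroup on $\CC^g$ and write
$\sigma[\delta]=\sum a_\alpha u^\alpha$. Take $a_\beta\not\equiv0$. The functions
$a_\beta^7a_\alpha$ are single-valued, locally bounded and weighted homogeneous. So they are
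polynomials. Let $\sigma_0$ be the entire function $a_\beta^7\sigma[\delta]$ divided by
their greatest common divisor. A multiple of $\sigma[\delta]$ with coprime polynomial
coefficients is unique up to a constant. This gives the invariance.

(ii) Consider the lattices $s_0^{-k}\Lambda_{s/s_0}$, parametrized by
$(s_0,s)\in\CC^{N+1}$. Their polarization is $|s_0|^{2k}H_{s/s_0}$. It is locally bounded on
$\CC^{N+1}$ exactly when the estimate holds. In that case apply (i) with $G=\CC^*$
and put $s_0=1$. Conversely let $F$ be a multiple with the stated degrees. For large $m$
the function $s_0^mF(s_0^ku;s/s_0)$ is a regular theta series, and
Theorem \ref{criterion} gives the estimate.
\end{proof}

\subsection{Examples}
The sigma function of \cite{N1} is a regular theta series on the space of the
$\lambda_{ij}$. So its system $\eta$ has the property in (b). This yields the following
extension of \cite[Theorem 3]{N1} to the other characteristics.

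\begin{cor}
For $(n,s)$-curves, with the form $\homega$ of {\rm \cite{N1}}, all Taylor coefficients of the
$2^{2g}$ functions $\sigma[\delta]$, $\delta\in\{0,\frac12\}^{2g}$, are integral over
$\CC[\lambda]$.
\end{cor}
\begin{proof}
Let $a[\delta]$ be the coefficient of a fixed monomial. The coefficients of the polynomial
$\prod_\delta(t^8-a[\delta]^8)$ in $t$ are single-valued, locally bounded and weighted
homogeneous. Hence they belong to $\CC[\lambda]$.
\end{proof}

For a ternary form $f$ of degree $d\geq3$ we use the one forms $x^iy^jdx/f_y$ of
section \ref{plane}. Thus $u$ is a linear form on the space of ternary forms of degree $d-3$.

\begin{cor}
{\rm (A)} For odd $d$, the curve $f=0$ with the theta characteristic $\cO((d-3)/2)$ has a
sigma function
$$
\sigma(u;f)=\Cat(u)+\cdots,
$$
entire in $(u,f)$, whose homogeneous terms are polynomial covariants of $GL_3$.

\noindent
{\rm (B)} Let $A$ be a symmetric $d\times d$ matrix of ternary linear forms. The curve
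$\det A=0$, with the theta characteristic defined by the cokernel of $A$, has a sigma function
$$
\sigma(u;A)=1+\cdots,
$$
entire in $(u,A)$, whose homogeneous terms are polynomial covariants of $GL_3\times GL_d$.
\end{cor}
\begin{proof}
We check (a) on the space of all $f$. Near a form $f_0\neq0$ choose coordinates such that
the coefficient of $y^d$ does not vanish. The value of $u$ on a holomorphic one form $w$ is
$-\frac1{2\pi i}\int_{|x|=\rho}\varphi(u)w$. Take the mean over $1\leq\rho\leq2$ and apply
the Cauchy--Schwarz inequality. We get
$$
H(u,u)\leq{\rm const}\cdot\max\{\,|\varphi(u)|^2\mid f=0,\ 1\leq|x|\leq2\,\},
$$
with a constant depending only on $d$. The right hand side is bounded near $f_0$. The point $f=0$ is
covered by $H_{tf}=|t|^2H_f$. Condition (a) for the matrices $A$ follows by substituting
$f=\det A$. So Corollary \ref{poly} (i) gives a function $\sigma_0$ in both cases.

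It remains to find the first term. Restrict to the slice of section \ref{plane}, where $f$ is
monic in $y$ in case (A) and $A=y-Y(x)$ in case (B). There $e^{-\Res(\varphi(u)\gamma)}D$ is a
regular theta series, by (\ref{linear}). By Theorem \ref{criterion} its system of second
periods differs from that of $\sigma_0$ by a matrix holomorphic on the whole slice.
Thus $\sigma_0=Ce^{Q}D$ on the slice, with $Q$ holomorphic and $Q|_{u=0}=0$.

The orbits through the slice fill the set where $f\neq0$, whose complement has codimension at
least two. So the first term of $\sigma_0$ is $\Cat(u)$, respectively $1$, times a polynomial
in the parameters. At a zero of this polynomial with $f\neq0$, all coefficients of
$\sigma_0$ vanish. They are coprime, so the polynomial is a non-zero constant.
\end{proof}

The case $d=4$ of (B) belongs to Klein's theory in genus three \cite{K2}, and a covariant
fundamental form for plane curves was found by Pick \cite{P}.

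\section{Concluding Remarks}
We have expressed the sigma function of every curve and every characteristic by one
determinant, and have derived from it the integrality of the expansion in flat families.
Over $\CC$, for a non-singular Stein base, Theorem \ref{criterion} settles when the
coefficients can be freed from poles.

Some questions are not answered here. The constant $C$ in (\ref{formula}), which compares the
normalization by the first term with the normalization by periods, has not been evaluated.
Over $\ZZ$ and over singular bases, Theorem \ref{expansion} gives a sufficient condition only.
The covariant sigma functions of section 5 were obtained by averaging, so we assert only that
their coefficients are complex polynomials. It would be useful to know which denominators
covariance forces. Finally, Theorem \ref{criterion} applies to abelian varieties which are
not Jacobians, and for those we have no expression corresponding to Theorem \ref{main}.

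\end{document}
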